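\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
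\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Positivity and conjugation of abelian varieties]{Positivity of algebraic classes and conjugation of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positivity of an algebraic class on a smooth projective $n$-fold, in the sense of closed forms or currents, is not preserved by automorphisms of $\C$ in any codimension $2\le k\le n-2$. Hence it has no algebraic characterization, in contrast with the case of divisors and curves. For every complex abelian variety we determine which automorphisms preserve positivity on its powers: they are those acting on a reflex field as the identity or as complex conjugation. We also construct, on every abelian variety, a conjugation invariant cone lying between the strongly and the weakly positive cones.
\end{abstract}

\maketitle

\section{Introduction}

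This paper concerns the problem of describing analytic positivity of cycle classes in algebraic terms. Let $X$ be a smooth complex projective variety of dimension $n$, and let $N^k(X)\subset H^{2k}(X,\R)$ be the real span of the classes of subvarieties of codimension $k$. For $k=1$ and $k=n-1$ the problem is solved: a class in $N^k(X)$ contains a closed positive current if and only if it is a limit of effective classes, see Demailly \cite{Dem92} and Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}. In the remaining codimensions there are three notions of positivity \cite{HK74}, which we call \textit{strong}, \textit{Hermitian} and \textit{weak}. Their relation to algebraic cycles was studied by Harvey--Knapp \cite{HK74}, Lawson \cite{La75} and Demailly \cite{Dem82}. Lawson found positive classes with no effective multiple, and Babaee--Huh \cite{BH17} found a strongly positive closed current on a toric variety which is not a limit of effective cycles. The work closest to ours is that of Debarre--Ein--Lazarsfeld--Voisin \cite{DELV}, who compared the analytic and algebraic cones on abelian varieties. They proved that on a power of a CM elliptic curve the strongly positive classes are the pseudoeffective ones, and the weakly positive classes are the nef ones. Further algebraic cones in higher codimension were introduced by Fulger--Lehmann \cite{FL17}.

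Rather than testing these candidates one at a time, we ask whether \textit{any} algebraic description can exist. An automorphism $\tau$ of the field $\C$ produces a conjugate variety $X^\tau$ and an isomorphism
$$N^k(X)\longrightarrow N^k(X^\tau),\qquad \alpha\longmapsto\alpha^\tau,$$
sending $[Z]$ to $[Z^\tau]$. Every cone defined by means of subvarieties, vector bundles, morphisms and intersection numbers is preserved by this map. It is known from Serre \cite{Se64} and Charles \cite{Ch09} that conjugation can change the topology of $X$, but we have not found its effect on positivity discussed in the literature. Our first result shows that none of the three notions is preserved.

\begin{thm}[Section \ref{s:elliptic}]\label{t:example}
Let $2\le k\le n-2$. There are an abelian variety $X$ of dimension $n$ defined over $\Q$, an automorphism $\tau$ of $\C$, and rational classes $\alpha,\beta\in N^k(X)$ such that:
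\begin{enumerate}[(1)]
\item $\alpha$ contains a closed, strictly strongly positive form, while $\alpha^\tau$ contains no closed Hermitian positive current;
\item $\beta$ contains a closed, strictly Hermitian positive form, while $\beta^\tau$ contains no closed weakly positive current.
\end{enumerate}
\end{thm}

This settles the description problem in the negative, in every case other than divisors and curves.

\begin{cor}\label{c:nogo}
Let $2\le k\le n-2$, and fix one of the three notions of positivity, for closed forms or for closed currents. No criterion which is invariant under conjugation characterizes the positive classes in $N^k(X)$ for all smooth projective $n$-folds $X$.
\end{cor}

Our main result explains exactly when this happens on abelian varieties. To a complex abelian variety $A$ we attach a number field $E(A)\subset\C$ (Definition \ref{d:field}). It contains the traces of the endomorphisms of $A$ on $H^{1,0}(A)$, and it is the classical reflex field when $A$ is of CM type.

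\begin{thm}[Section \ref{s:proofs}]\label{t:criterion}
Let $A$ be a complex abelian variety of dimension $g$, and let $\tau\in\Aut(\C)$. The following are equivalent.
\begin{enumerate}[(1)]
\item The restriction of $\tau$ to $E(A)$ is the identity or complex conjugation.
\item For all $r$ and $k$, conjugation identifies the strongly, Hermitian and weakly positive cones in $N^k(A^r)$ with the corresponding cones in $N^k((A^\tau)^r)$.
\item Every strongly positive class in $N^g(A\times A)$ has a Hermitian positive conjugate.
\item For all $r$ and $k$, every Hermitian positive class in $N^k(A^r)$ has a weakly positive conjugate.
\end{enumerate}
\end{thm}

In particular, if one of the three cones is preserved on all powers of $A$, then so are the other two. No case of the Hodge conjecture is assumed. The theorem also applies to other varieties through their Albanese maps (Corollary \ref{c:albanese}). It shows that $\tau$ preserves positivity on all abelian varieties if and only if it acts on the union of all CM fields as the identity or as complex conjugation (Corollary \ref{c:all}).

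Theorem \ref{t:example} rules out eight of the nine possible implications between positivity of a class and positivity of its conjugate. On abelian varieties the ninth is true.

\begin{thm}[Section \ref{s:proofs}]\label{t:cone}
Every complex abelian variety $A$ carries convex cones $\sQ^k(A)\subset N^k(A)$ which are stable under products, pull-backs by homomorphisms, and conjugation by $\Aut(\C)$. They contain all strongly positive classes and consist of weakly positive classes. In particular, every conjugate of a strongly positive class in $N^k(A)$ is weakly positive.
\end{thm}

The proofs rest on one observation. Complex conjugation composed with the Weil operator is a quaternionic structure on $H^1(A,\C)$, and the algebraic classes determine it up to isomorphism. We may therefore place the Hodge structures of $A$ and $A^\tau$ on a single quaternionic vector space, in such a way that the algebraic classes on both sides are the invariants of one compact group. The required classes are then obtained by averaging over this group. The uniqueness of the quaternionic structure is a version of Cartan's theorem on compact forms, which we prove by polar decomposition as in \cite{Mo55}. The cone $\sQ^k$ comes from the quaternionic notion of positivity in Alesker--Verbitsky \cite{AV06}. In the example behind Theorem \ref{t:example}, conjugation acts as a partial transposition, and the loss of positivity is the one used by Peres \cite{Pe96} to detect entangled states.

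Our proof of Theorem \ref{t:cone} uses translation invariant forms, and it leaves the following open.

\begin{question}
Let $X$ be any smooth complex projective variety. If $\alpha\in N^k(X)$ contains a closed strongly positive current, does every $\alpha^\tau$ contain a closed weakly positive current?
\end{question}

\textbf{Notation:}
\begin{itemize}
\item A class is strongly (Hermitian, weakly) positive if it contains a closed current of that kind. Weakly positive currents are called positive in \cite{DemBook}. Hermitian positive forms are called positive in \cite{HK74} and semipositive in \cite{DELV}.
\item A form is \textit{strictly} positive, in any of the three senses, if it lies in the interior of the corresponding cone at every point.
\item $H^r$ is the direct sum of $r$ copies of a vector space $H$. For $\omega\in\Lambda^*H$, we write $\omega_{(j)}\in\Lambda^*(H^r)$ for its copy in the $j$-th summand.
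\item Inner products are linear in the first variable, and Haar measures have total mass one.
\end{itemize}

\section{Linear algebraic preliminaries}

We first restate the three notions of positivity in a form that allows the complex structure to vary. We then discuss the groups that will act on these structures.

\subsection{Review of positive forms}\label{s:forms}

\begin{defn}
A \textit{quaternionic space} is a Hermitian vector space $H$ of dimension $2g$ with an antilinear map $J$ such that $J^2=-1$ and $\ip{Jx,Jy}=\ip{y,x}$. A \textit{Hodge subspace} is a complex subspace $V\subset H$ with $V^\perp=JV$.
\end{defn}

The inner product and $J$ extend to $\Lambda^*H$. We call elements of $\Lambda^*H$ \textit{forms}, and call a form \textit{real} if it is fixed by $J$. The formula
\begin{equation}\label{e:psi}
\psi(x,Jy)=\ip{x,y}
\end{equation}
defines a complex symplectic form $\psi$ on $H$. If $e_1,\dots,e_g$ is an orthonormal basis of a Hodge subspace $V$, then $(e_j,Je_j)$ is a symplectic basis. Hence the real form
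$$\theta=\sum_j e_j\wedge Je_j$$
is the bivector dual to $\psi$ and does not depend on $V$. By \eqref{e:psi}, $\theta$ and $J$ determine the inner product. We use $\theta^g/g!$ as the positive volume form.

The splitting $H=V\oplus JV$ gives a bigrading of $\Lambda^*H$. For $\xi,\eta\in\Lambda^kV$ put
$$[\xi,\eta]=(-1)^{k(k-1)/2}\,\xi\wedge J\eta.$$
Then $[\xi,\xi]=\bigwedge_j(v_j\wedge Jv_j)$ when $\xi=v_1\wedge\dots\wedge v_k$. The forms $[e_I,e_{I'}]$ are an orthonormal basis of the $(k,k)$-forms. In this basis real $(k,k)$-forms are Hermitian matrices on $\Lambda^kV$, and $\theta^k/k!$ is the identity matrix.

\begin{defn}
In the space of real $(k,k)$-forms,
\begin{itemize}
\item $\sS^k(V)$ is the convex cone generated by the $[\xi,\xi]$ with $\xi\in\Lambda^kV$ decomposable;
\item $\sP^k(V)$ is the cone of positive semidefinite matrices;
\item $\sW^k(V)$ consists of the $\alpha$ with $\ip{\alpha,[\xi,\xi]}\ge0$ for all decomposable $\xi\in\Lambda^kV$.
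\end{itemize}
These are the strongly, Hermitian and weakly positive forms with respect to $V$.
\end{defn}

We use the following standard facts, see \cite{HK74}, \cite[III.1]{DemBook} and \cite[Section 1]{DELV}. The three cones are closed, $\sS^k\subset\sP^k\subset\sW^k$, and $\theta^k$ is an interior point of $\sS^k$. The families $\sS^*$ and $\sP^*$ are closed under wedge product. Under the wedge pairing, $\sW^k$ is dual to $\sS^{g-k}$ and $\sP^k$ is dual to $\sP^{g-k}$. Note also that $[J\xi,J\xi]=[\xi,\xi]$, so $V$ and $JV$ define the same three cones.

The next cone, which is that of \cite{AV06}, does not involve a Hodge subspace.

\begin{defn}
$\sQ^k(H)$ is the convex cone generated by the forms $\bigwedge_{j=1}^k(w_j\wedge Jw_j)$, for arbitrary $w_j\in H$.
\end{defn}

\begin{lem}\label{l:sandwich}
For every Hodge subspace $V$ we have $\sS^k(V)\subset\sQ^k(H)$, and every element of $\sQ^k(H)$ of type $(k,k)$ lies in $\sW^k(V)$.
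\end{lem}

\begin{proof}
The first inclusion is clear. By duality, for the second it is enough to write $\bigwedge_{j=1}^g(w_j\wedge Jw_j)=c\,\theta^g/g!$ and show that $c\ge0$. The number $c$ is real because both forms are real. It is the determinant of the linear map $e_j\mapsto w_j$, $Je_j\mapsto Jw_j$, which commutes with $J$. The invertible maps commuting with $J$ form the connected group $GL_g(\mathbb H)$, so their determinants are positive.
\end{proof}

\subsection{The stabilizer of a collection of forms}\label{s:group}

Let $\cN$ be a collection of real forms of even degree on the spaces $H^r$, $r\ge1$, with $\theta\in\cN$. Let $G\subset GL(H)$ be the group fixing every member of $\cN$ under the diagonal action, and let $K=G\cap U(H)$.

\begin{defn}
A Hodge subspace $V$ is \textit{adapted} if every member of $\cN$ of degree $2k$ has type $(k,k)$. Two adapted subspaces $V,V'$ are \textit{equivalent} if $V'=\kappa V$ or $V'=\kappa JV$ for some $\kappa\in K$.
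\end{defn}

Let $h_V$ act by $1$ on $V$ and by $-1$ on $JV$. If $V$ is adapted, then $\exp(th_V)\in G$ for all $t\in\C$, and this element lies in $K$ when $t$ is imaginary. So every $K$-invariant form of degree $2k$ has type $(k,k)$.

\begin{lem}\label{l:group}\hfill
\begin{enumerate}[(1)]
\item $G$ is closed under adjoints, and $J\gamma J^{-1}=(\gamma^*)^{-1}$ for $\gamma\in G$. In particular $K$ commutes with $J$.
\item If $p\in G$ is positive and self-adjoint, then $p^t\in G$ for all $t\in\C$.
\item Every $K$-invariant form on $H^r$ is $G$-invariant.
\item If $V$ is adapted, then $G\cdot V=K\cdot V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Elements of $G$ preserve $\psi$, so the formula follows from \eqref{e:psi}. Since $J$ fixes the members of $\cN$, we have $J\gamma J^{-1}\in G$.

(2) The operator induced by $p$ on $\Lambda^*(H^r)$ is positive and self-adjoint, and $p^t$ induces its $t$-th power. Hence $p^t$ fixes every form fixed by $p$.

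(3) By (1) and (2), the polar decomposition $\gamma=\kappa p$ of $\gamma\in G$ has $p\in G$ and $\kappa\in K$. A $K$-invariant form is fixed by $p^{it}\in K$ for all real $t$, hence by $p$.

(4) Under $\operatorname{ad}h_V$, the Lie algebra of $G$ splits into pieces of weights $-2$, $0$ and $2$. The last two preserve $V$. If $a$ has weight $-2$, then $a^*$ has weight $2$ and $a-a^*\in\Lie K$. Therefore $K\cdot V$ is open in $G\cdot V$. Being compact, it is also closed. For $\gamma=\kappa p$, the path $p^tV$, $0\le t\le1$, thus stays in $K\cdot V$, and so $\gamma V\in K\cdot V$.
\end{proof}

\begin{lem}\label{l:unique}
Let $(J',\ip{\cdot,\cdot}')$ be a second quaternionic structure on the vector space $H$. Assume that it has the same form $\theta$, and that $J'$ fixes every member of $\cN$. Then $J'=q^{-1}Jq$ for some $q\in G$.
\end{lem}

\begin{proof}
The complex linear map $p=J^{-1}J'$ lies in $G$. By \eqref{e:psi},
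$$\ip{x,py}=\psi(x,J'y)=\ip{x,y}',$$
so $p$ is positive and self-adjoint. By Lemma \ref{l:group}, $q=p^{1/2}$ lies in $G$ and satisfies $Jq=q^{-1}J$. Hence $J'=Jq^2=q^{-1}Jq$.
\end{proof}

\section{Positive invariant forms and Hodge subspaces}\label{s:separate}

Equivalent subspaces clearly have the same positive $K$-invariant forms. In this section we prove two strong converses. Throughout, $V$ and $V'$ are adapted and \textit{not} equivalent.

\subsection{Strong versus Hermitian positivity}

Let $\xi$ and $\xi'$ be unit vectors spanning $\Lambda^gV$ and $\Lambda^gV'$.

\begin{lem}\label{l:orth}
For every $\kappa\in K$, the form $\kappa\xi'$ is orthogonal to $\xi$ and to $J\xi$.
\end{lem}

\begin{proof}
If $\ip{\kappa\xi',\xi}\ne0$, then $\kappa V'$ is the graph of a linear map $V\to JV$. Hence $\exp(th_V)\kappa V'$ tends to $V$ as $t\to+\infty$. By Lemma \ref{l:group}(4) these subspaces lie in the compact set $K\cdot V'$. So $V\in K\cdot V'$, a contradiction. The same argument applies to the adapted subspace $JV$.
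\end{proof}

\begin{prop}\label{p:SP}
There is a real $K$-invariant form on $H^2$ which lies in $\sS^g(V^2)$ but not in $\sP^g(V'^2)$.
\end{prop}

\begin{proof}
We first find an invariant form in the relative interior of a face of $\sS^g(V^2)$. Let
$$L=\bigoplus_{p=0}^{g-1}\Lambda^pV_{(1)}\otimes\Lambda^{g-p}V_{(2)}\subset\Lambda^g(V^2)$$
be the orthogonal complement of $\xi_{(1)}$. For $z=(z_1,\dots,z_g)\in V_{(2)}\times(V^2)^{g-1}$ put $\zeta(z)=z_1\wedge\dots\wedge z_g$. These vectors span $L$. If a Hermitian form $f$ on $L$ satisfies $f(\zeta(z),\zeta(z))=0$ for all $z$, then the polynomial $f(\zeta(z),\zeta(z'))$ in $z$ and $\overline{z'}$ vanishes identically, so $f=0$. Thus the forms $[\zeta(z),\zeta(z)]$ span the space $\operatorname{Herm}(L)$ of Hermitian matrices supported on $L$. Put
$$D=\int[\zeta(z),\zeta(z)]\,e^{-\|z\|^2}\,dz.$$
A linear functional on $\operatorname{Herm}(L)$ which is nonnegative on all $[\zeta(z),\zeta(z)]$ and vanishes at $D$ must be zero. Therefore $D$ is an interior point of $\sS^g(V^2)\cap\operatorname{Herm}(L)$ in $\operatorname{Herm}(L)$.

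The form $D$ is invariant under $U(V)\times U(V)$, and the summands of $L$ are pairwise non-isomorphic irreducible representations of this group. By Schur's lemma,
\begin{equation}\label{e:D}
D=\sum_{p=0}^{g-1}c_p\,\theta_{(1)}^p\wedge\theta_{(2)}^{g-p},\qquad c_p\in\R.
\end{equation}
In particular $D$ is $K$-invariant.

Next define a real $K$-invariant form $\beta=b+Jb$, where
$$b=\int_K(\kappa\xi')_{(1)}\wedge(J\kappa\xi')_{(2)}\,d\kappa.$$
It has type $(g,g)$ for both $V$ and $V'$. By Lemma \ref{l:orth}, its components in the first summand have types $(p,g-p)$ with $0<p<g$, with respect to $V$. So $\beta\in\operatorname{Herm}(L)$, and $\alpha=D+\epsilon\beta$ lies in $\sS^g(V^2)$ for small $\epsilon>0$.

Now regard $\alpha$ as a matrix with respect to $V'$. By \eqref{e:D}, $D$ is diagonal and has a zero row at $\xi'_{(1)}$. The diagonal entry of $\beta$ at $\xi'_{(1)}$ vanishes, because $\beta$ has degree $g$ in each summand. On the other hand, using $J^2=(-1)^g$ on $\Lambda^gH$,
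$$\ip{\beta,\ \xi'_{(1)}\wedge J\xi'_{(2)}}=\int_K\Big(|\ip{\kappa\xi',\xi'}|^2+|\ip{\kappa\xi',J\xi'}|^2\Big)\,d\kappa>0.$$
So $\alpha$ has a nonzero row whose diagonal entry is zero, and it is not positive semidefinite.
\end{proof}

\subsection{Hermitian versus weak positivity}

Averaging over $K$ need not preserve the cones attached to $V$. For this reason the next proposition does not follow from the previous one by duality, and we prove it by a norm estimate.

For any form $\omega$, let $M(\omega)$ be the matrix with entries $\ip{\omega,e_I\wedge Je_{I'}}$. Here $(e_j)$ is an ordered orthonormal basis of $V$, and $I,I'$ run over index sets of all sizes. Let $\|\omega\|_V$ be the operator norm of $M(\omega)$. We use the same notation on $H^r$, with the Hodge subspace $V^r$. For $\eta\in\Lambda^kV$ we have
\begin{equation}\label{e:norm}
|\ip{\omega,[\eta,\eta]}|\le\|\omega\|_V\,\|\eta\|^2.
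\end{equation}

\begin{lem}\label{l:norm}
The following hold for any Hodge subspace $V$ of any quaternionic space $H$.
\begin{enumerate}[(1)]
\item If $\omega$ has even degree, then $\|\omega_{(1)}\wedge\dots\wedge\omega_{(m)}\|_V=\|\omega\|_V^m$.
\item If $w=x+Jy$ is a unit vector, with $x,y\in V$ linearly independent, then $\|w\wedge Jw\|_V<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Order the basis of $V^m$ summand by summand. The entry of $M(\omega_{(1)}\wedge\dots\wedge\omega_{(m)})$ at $I=(I_1,\dots,I_m)$ and $I'=(I'_1,\dots,I'_m)$ is
$$(-1)^{\sum_{j<l}|I'_j||I_l|}\prod_jM(\omega)_{I_j,I'_j}.$$
For a nonzero entry we have $|I'_j|\equiv|I_j|\pmod 2$, so the sign depends only on $I$. The matrix is therefore $M(\omega)^{\otimes m}$ up to the signs of its rows.

(2) We have
$$w\wedge Jw=x\wedge Jx+y\wedge Jy-x\wedge y-Jx\wedge Jy.$$
Its matrix consists of three blocks with disjoint rows and columns. Two of them have norm $\|x\wedge y\|\le1/2$. The third is $xx^*+yy^*$, which is positive semidefinite of trace $1$ and rank $2$, and so has norm less than $1$.
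\end{proof}

\begin{prop}\label{p:PW}
For some $r$ and $m$ there is a real $K$-invariant form on $H^r$ which lies in $\sP^m(V^r)$ but not in $\sW^m(V'^r)$.
\end{prop}

\begin{proof}
Choose a basis $v_1,\dots,v_g$ of $V'$, set $v_{g+1}=iv_1$, and rescale so that $w=(v_1,\dots,v_{g+1})\in H^{g+1}$ is a unit vector. For $\kappa\in K$ write $\kappa w=x+Jy$ with $x,y\in V^{g+1}$.

We claim that $x$ and $y$ are linearly independent. Otherwise there are $a,b\in\C$ and $z_j\in V$ with
$$\kappa v_j=az_j+bJz_j,\qquad 1\le j\le g+1.$$
If $b=0$ then $\kappa V'=V$, and if $a=0$ then $\kappa V'=JV$. Both are excluded. If $ab\ne0$, the two components of the relation $v_{g+1}=iv_1$ give $z_{g+1}=iz_1$ and $z_{g+1}=-iz_1$. Then $z_1=0$ and $v_1=0$, which is absurd. This proves the claim.

Put $s=w\wedge Jw$. By Lemma \ref{l:norm}(2) and compactness,
$$\rho:=\max_{\kappa\in K}\|\kappa s\|_V<1.$$
Let $m$ be even and $r=(g+1)m$. On $H^r=(H^{g+1})^m$, with canonical two-form $\Theta$, define
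$$\beta=\int_K(\kappa s)_{(1)}\wedge\dots\wedge(\kappa s)_{(m)}\,d\kappa,\qquad
\alpha=\rho^m\,\frac{\Theta^m}{m!}-\beta.$$
These forms are real and $K$-invariant. Lemma \ref{l:norm}(1) gives $\|\beta\|_V\le\rho^m$, so $\alpha\in\sP^m(V^r)$ by \eqref{e:norm}.

The vector $\eta=w_{(1)}\wedge\dots\wedge w_{(m)}\in\Lambda^m(V'^r)$ is decomposable of norm one, and $[\eta,\eta]=s_{(1)}\wedge\dots\wedge s_{(m)}$. Hence
$$\ip{\alpha,[\eta,\eta]}=\rho^m-\int_K\ip{\kappa s,s}^m\,d\kappa.$$
The function $\kappa\mapsto\ip{\kappa s,s}$ is real and continuous, and equals $1$ at the identity. It exceeds $(1+\rho)/2$ on a set of measure $c>0$. Since $m$ is even, the integral is at least $c\,((1+\rho)/2)^m$, which is greater than $\rho^m$ for large $m$. For such $m$ we have $\alpha\notin\sW^m(V'^r)$.
\end{proof}

\section{The conjugation criterion}

\subsection{The group and the field of an abelian variety}

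Let $A$ be a complex abelian variety of dimension $g$ with an ample class $\theta$. Put $H_\Q=H^1(A,\Q)$, $H=H_\Q\otimes\C$ and $V=H^{1,0}(A)$. We identify $H^*(A^r,\C)=\Lambda^*(H^r)$ with the translation invariant forms on $A^r$. Define an antilinear map $J$ by
$$Jv=i\bar v,\qquad J\bar v=-iv\qquad(v\in V).$$
Write $\theta=\sum_j i\,e_j\wedge\bar e_j$ for a basis $(e_j)$ of $V$, and declare $(e_j,Je_j)$ orthonormal. Then $H$ is a quaternionic space with Hodge subspace $V$ and canonical form $\theta$.

On forms of type $(k,k)$ the map $J$ is complex conjugation, and $[\xi,\eta]=i^{k^2}\xi\wedge\bar\eta$. So the cones of Section \ref{s:forms} are the usual ones. Averaging a closed current over all translations gives the invariant form in its class. Hence a class on $A^r$ is strongly, Hermitian or weakly positive exactly when it lies in $\sS^k(V^r)$, $\sP^k(V^r)$ or $\sW^k(V^r)$, respectively.

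Let $\cN$ be the collection of the classes of all algebraic cycles on all powers of $A$, and let $G$ and $K$ be as in Section \ref{s:group}. Then $G$ is defined over $\Q$, and $V$ is adapted. We need the following known consequence of the theorems of Lieberman and Jannsen.

\begin{thm}[\cite{Li68,Ja92}, see also \cite{An04}]\label{t:motives}
The $G$-invariants in $H^{2k}(A^r,\C)$ are spanned by classes of algebraic cycles.
\end{thm}

We recall the deduction. Homological and numerical equivalence agree on complex abelian varieties \cite{Li68}. So the rigid tensor category of homological motives generated by $h^1(A)$ is abelian and semisimple \cite{Ja92}. The K\"unneth projectors are algebraic, and after the usual change of signs the category is Tannakian, with Betti cohomology as fibre functor. The invariants of its group $G_{\rm mot}$ in $H^{2k}(A^r)(k)$ are the algebraic classes. Over $\C$, this group is generated by the scalars, which act trivially in weight zero, and by the kernel of the Tate character, which lies in $G$. Thus every $G$-invariant class is $G_{\rm mot}$-invariant.

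Combining this with Lemma \ref{l:group}(3), we obtain
\begin{equation}\label{e:N}
N^k(A^r)=\{\text{real $K$-invariant forms of degree $2k$ on }H^r\}.
\end{equation}

By Lemma \ref{l:group}(4), the orbit $\cO=G\cdot V$ is a closed subvariety of the Grassmannian of $H$. The group $\Aut(\C)$ acts on this Grassmannian through the rational structure $H_\Q$.

\begin{defn}\label{d:field}
$E(A)\subset\C$ is the field of definition of $\cO$. Thus $\tau\cO=\cO$ if and only if $\tau$ fixes $E(A)$ pointwise.
\end{defn}

\begin{lem}\label{l:field}\hfill
\begin{enumerate}[(1)]
\item $E(A)$ contains $\tr(a|V)$ for every $a\in\End(A)$.
\item If $A$ is of CM type, then $E(A)$ is its reflex field.
\item In general, $E(A)$ is contained in a CM number field.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ fixes the algebraic classes $\theta$ and $(a\otimes1)\theta$ in $H\otimes H\subset H^2(A^2,\C)$, so it commutes with $a$. Hence $\tr(a|W)$ is constant for $W\in\cO$. Since $\tr(a|\tau V)=\tau(\tr(a|V))$, this proves (1).

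In the CM case, $\End(A)\otimes\Q$ contains a commutative semisimple algebra $F$ of dimension $2g$. The group $G$ preserves its $2g$ eigenlines, so $\cO=\{V\}$. The subspace $V$ is a sum of eigenlines, and is determined by the traces of $F$ on it. These traces generate the reflex field, which proves (2).

By Mumford \cite{Mu69}, the orbit of $V$ under the real points of the Hodge group of $A$ contains a Hodge structure of CM type. The Hodge group is contained in $G$, so $\cO$ has a point defined over a CM field. As $G$ is defined over $\Q$, this proves (3).
\end{proof}

\subsection{The comparison map}

Let $X$ be smooth and projective. Base change in algebraic de Rham cohomology gives a $\tau$-semilinear ring isomorphism
$$\tau_*:H^*(X,\C)\longrightarrow H^*(X^\tau,\C).$$
It is functorial, preserves the Hodge filtration, and sends $(2\pi i)^k[Z]$ to $(2\pi i)^k[Z^\tau]$ for every cycle $Z$ of codimension $k$, see \cite[Sections 1--2]{De82}. In particular $[Z]\mapsto[Z^\tau]$ is a well-defined isomorphism between the rings of rational algebraic classes. Its $\R$-linear extension is the map $\alpha\mapsto\alpha^\tau$.

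We give $H^1(A^\tau,\C)$ the quaternionic structure defined by the ample class $\theta^\tau$.

\begin{prop}\label{p:compare}
There is an isomorphism of quaternionic spaces $u:H\to H^1(A^\tau,\C)$ such that
\begin{enumerate}[(1)]
\item $u(\alpha)=\alpha^\tau$ for all $\alpha\in N^k(A^r)$ and all $r,k$;
\item $V':=u^{-1}(H^{1,0}(A^\tau))$ is an adapted Hodge subspace which lies in $\tau\cO$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $c\in\C$ with $c^2=\tau(2\pi i)/2\pi i$, and put
$$u_1=c\,\tau_*\circ(1\otimes\tau^{-1}):H_\Q\otimes\C\longrightarrow H^1(A^\tau,\C).$$
This map is complex linear. The class of a cycle $Z$ of codimension $k$ on $A^r$ is rational, so
$$u_1[Z]=c^{2k}\,\tau_*[Z]=c^{2k}\,\frac{(2\pi i)^k}{\tau(2\pi i)^k}\,[Z^\tau]=[Z^\tau].$$
Since $\tau_*$ preserves the Hodge filtration, $u_1^{-1}(H^{1,0}(A^\tau))=\tau V$.

Pull back the quaternionic structure of $H^1(A^\tau,\C)$ by $u_1$. The result has canonical form $\theta$, and its antilinear map $J'$ fixes every member of $\cN$. By Lemma \ref{l:unique}, $J'=q^{-1}Jq$ with $q\in G$. Then $u=u_1q^{-1}$ satisfies (1) and intertwines the two antilinear maps. It is an isometry by \eqref{e:psi}. Finally $V'=q\,\tau V$ lies in $\tau\cO$, and it is adapted because the classes $[Z^\tau]$ have type $(k,k)$.
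\end{proof}

Consequently, for $\alpha\in N^k(A^r)$, positivity of $\alpha^\tau$ in any of the three senses is the same as positivity of the form $\alpha$ with respect to $V'^r$.

\subsection{Proofs of Theorems \ref{t:criterion} and \ref{t:cone}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Let $V'$ be as in Proposition \ref{p:compare}. Condition (1) says that $\tau\cO$ equals $\cO$ or $\overline\cO$. By Lemma \ref{l:group}(4),
$$\cO=K\cdot V,\qquad\overline\cO=K\cdot JV,\qquad\tau\cO=K\cdot V'.$$
So (1) holds if and only if $V$ and $V'$ are equivalent.

Suppose that $V'=\kappa V$ or $V'=\kappa JV$. Then $\kappa$ carries the three cones of $V^r$ to those of $V'^r$, and it fixes $N^k(A^r)$ pointwise. This gives (2), and (2) implies (3) and (4).

Suppose that $V$ and $V'$ are not equivalent. By \eqref{e:N}, the form of Proposition \ref{p:SP} belongs to $N^g(A^2)$, so (3) fails. In the same way Proposition \ref{p:PW} shows that (4) fails.
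\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
Put $\sQ^k(A)=N^k(A)\cap\sQ^k(H)$. This involves only $J$, so it does not depend on the polarization. It is stable under products by definition. It is stable under pull-backs because homomorphisms commute with $J$, and under conjugation by Proposition \ref{p:compare}. The two inclusions follow from Lemma \ref{l:sandwich}.
\end{proof}

The classes obtained above are real and may lie on the boundary of their cones. This is easily corrected.

\begin{lem}\label{l:perturb}
Let $B$ be an abelian variety, and let $\alpha\in N^k(B)$ be strongly (resp.\ Hermitian) positive. Assume that $\alpha^\tau$ is not Hermitian (resp.\ weakly) positive. Then there is a rational class with the same properties whose invariant form is strictly strongly (resp.\ Hermitian) positive.
\end{lem}

\begin{proof}
Let $\theta$ be ample on $B$. For small $\epsilon>0$, the class $\alpha+\epsilon\theta^k$ lies in the interior of the first cone, and its conjugate lies outside the second cone, which is closed. Both conditions are open, and rational classes are dense in $N^k(B)$.
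\end{proof}

\section{Examples and applications}

\subsection{Products of elliptic curves}\label{s:elliptic}

We now prove Theorem \ref{t:example} by a direct computation, which does not use Section \ref{s:separate} or Theorem \ref{t:motives}.

Let $E_1$ and $E_2$ be the elliptic curves $v^2=u^3-u$ and $v^2=u^3+1$ over $\Q$. Over $\C$ their endomorphism rings are $\Z[i]$ and $\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$. We label an endomorphism by its eigenvalue on the differential $du/v$. This differential is defined over $\Q$, so the conjugate of the endomorphism $\lambda$ is $\tau(\lambda)$. Let
$$X=E_1^2\times E_2^{n-2},$$
and choose $\tau\in\Aut(\C)$ with $\tau(i)=i$ and $\tau(\zeta)=\bar\zeta$. Then $X^\tau=X$.

Let $x_1,x_2,y_1,\dots,y_{n-2}$ be holomorphic one-forms on the factors, equal on equal factors and normalized by $\int i\,x_j\wedge\bar x_j=\int i\,y_j\wedge\bar y_j=1$. Put
$$a_{jl}=i\,x_j\wedge\bar x_l,\qquad b_{jl}=i\,y_j\wedge\bar y_l.$$
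The forms $a_{jj}$ and $b_{jj}$ are the classes of the coordinate divisors. For $\lambda\in\Z[i]$, the divisor $\{p_1+\lambda p_2=0\}$ on $E_1^2$ has class
$$a_{11}+\bar\lambda\,a_{12}+\lambda\,a_{21}+|\lambda|^2a_{22},$$
and its conjugate is the divisor attached to $\tau(\lambda)$. The same holds on $E_2^2$, with the forms $b_{jl}$ and $\lambda\in\Z[\zeta]$. Taking $\lambda=1,i$ and $\lambda=1,\zeta$, we see that $a_{12},a_{21},b_{12},b_{21}$ lie in $N^1(X)\otimes\C$. We also see that the complex linear extension of $\alpha\mapsto\alpha^\tau$ satisfies
\begin{equation}\label{e:transpose}
a_{jl}\mapsto a_{jl},\qquad b_{jj}\mapsto b_{jj},\qquad b_{12}\mapsto b_{21},\qquad b_{21}\mapsto b_{12}.
\end{equation}

Consider the following classes in $N^2(E_1^2\times E_2^2)$:
\begin{align*}
\alpha_0&=(a_{11}+b_{11})(a_{22}+b_{22})-a_{12}b_{21}-a_{21}b_{12},\\
\beta_0&=a_{11}b_{11}+a_{22}b_{22}+a_{12}b_{12}+a_{21}b_{21}.
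\end{align*}
The first is strongly positive, because
$$\alpha_0=\frac13\sum_{\lambda^3=1}\ \bigwedge_{j=1}^2 i\,(x_j+\lambda y_j)\wedge\overline{(x_j+\lambda y_j)}.$$
The second is Hermitian positive, because $\beta_0=[\eta,\eta]$ for $\eta=x_1\wedge y_1+x_2\wedge y_2$.

On $E_1^2$ the only nonzero intersection numbers among the $a_{jl}$ are $a_{11}\cdot a_{22}=1$ and $a_{12}\cdot a_{21}=-1$, and likewise for the $b_{jl}$ on $E_2^2$. By \eqref{e:transpose},
\begin{equation}\label{e:minus}
\alpha_0^\tau\cdot\beta_0=\alpha_0\cdot\beta_0^\tau=-2\,(a_{12}\cdot a_{21})(b_{12}\cdot b_{21})=-2.
\end{equation}

Now put $\mu=\prod_{j=3}^{k}b_{jj}$ and $\nu=\prod_{j=k+1}^{n-2}b_{jj}$. These classes are strongly positive and fixed by $\tau$. The class $\alpha=\alpha_0\mu\in N^k(X)$ is strongly positive. By \eqref{e:minus}, $\alpha^\tau$ has negative intersection with the Hermitian positive class $\beta_0\nu$, so it is not Hermitian positive. The class $\beta=\beta_0\mu\in N^k(X)$ is Hermitian positive. Its conjugate has negative intersection with the strongly positive class $\alpha_0\nu$, so it is not weakly positive. Lemma \ref{l:perturb} completes the proof of Theorem \ref{t:example}.

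Corollary \ref{c:nogo} follows: part (1) of the theorem treats strong and Hermitian positivity, and part (2) treats weak positivity, for forms as well as for currents. \qed

\subsection{Irregular varieties}

\begin{cor}\label{c:albanese}
Let $X$ be a smooth complex projective variety. Assume that $\tau$ restricts to $E(\Alb X)$ neither as the identity nor as complex conjugation. Then some power of $X$ carries a rational algebraic class with property (1) of Theorem \ref{t:example}, and some power carries one with property (2).
\end{cor}

\begin{proof}
By Theorem \ref{t:criterion} and Lemma \ref{l:perturb}, a class $\alpha\in N^k(B)$ with the property in question exists on a power $B$ of $\Alb X$. Sums of Albanese maps give a surjective morphism $f:Y\to B$ from a power $Y$ of $X$. Let $d=\dim Y-\dim B$, and let $\omega$ be an ample class on $Y$. For rational $\epsilon>0$, the class $\alpha_\epsilon=f^*\alpha+\epsilon\omega^k$ contains a strictly positive form of the required kind.

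Suppose that $\alpha_\epsilon^\tau$ contains a closed Hermitian (resp.\ weakly) positive current. Multiply it by the $d$-th power of a K\"ahler form in $\omega^\tau$ and push it forward by $f^\tau$. This gives a current of the same kind in the class
$$c\,\alpha^\tau+\epsilon\,(f_*\omega^{k+d})^\tau,$$
where $c>0$ is the degree of a general fibre of $f$. For small $\epsilon$ this is impossible, since the cones on $B^\tau$ are closed.
\end{proof}

\begin{example}
The Jacobian of the genus two curve $v^2=u^5+1$ has reflex field $\Q(\zeta_5)$. So Corollary \ref{c:albanese} applies to this curve whenever $\tau(\zeta_5)=\zeta_5^2$.
\end{example}

\subsection{Automorphisms preserving positivity}

Let $\Q^{\rm cm}\subset\C$ be the union of all CM number fields.

\begin{cor}\label{c:all}
Fix one of the three notions of positivity. An automorphism $\tau$ of $\C$ preserves the positive algebraic classes on all complex abelian varieties if and only if its restriction to $\Q^{\rm cm}$ is the identity or complex conjugation.
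\end{cor}

\begin{proof}
The condition is sufficient by Lemma \ref{l:field}(3) and Theorem \ref{t:criterion}. If it fails, there is a CM number field $F\subset\C$ on which $\tau$ is neither the identity nor complex conjugation. For each CM type $\Phi$ of $F$ choose an abelian variety $A_\Phi$ of that type, and let $A=\prod_\Phi A_\Phi$.

By Lemma \ref{l:field}(1), $E(A)$ contains $\sum_{\varphi\in\Phi}\varphi(a)$ for all $\Phi$ and all $a\in F$. Comparing two types which differ only at the given embedding of $F$, we find that $E(A)$ contains every $a-\bar a$. These elements generate $F$, so $F\subset E(A)$. Hence conditions (3) and (4) of Theorem \ref{t:criterion} both fail for $A$, and none of the three notions of positivity is preserved on its powers.
\end{proof}

\end{document}
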